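# Cooperative Droplets and the Mobility Profile of a Glassy Interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the relaxation time at depth $z$ below the free surface of a model glass former with reversible single-site dynamics. The model is the two-spin facilitated lattice liquid, in any dimension $d\ge2$. In the limit of small free volume, we prove that the local relaxation time is the bulk one raised to a power $f(z/\xi)$, and we obtain $f$ explicitly. A law of this form was proposed in the cooperative-string theory, where it rests on postulated collective moves and an uncontrolled average. Here, the cooperative regions, their size $\xi$ and their rarity all follow from the caging rule. In two dimensions, where a free volume linear in temperature gives the Vogel-Fulcher-Tammann law, the barrier recovers its bulk value exponentially with depth. The mobile-layer thickness and the glass-transition temperature of thin films follow with no parameter beyond those of the bulk.

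**Molecules near the surface of a glass move much faster than those inside, and the depth of this effect is widely used to estimate the range of cooperative motion. The link between the two has so far relied on approximate theories. This article establishes it exactly in a standard microscopic model, through matching upper and lower bounds on the activation barrier.**

A liquid cooled towards its glass transition slows down by many orders of magnitude while its structure barely changes. Since Adam and Gibbs [1], this has been attributed to rearrangements that involve more and more particles. Free surfaces give access to these rearrangements. Thin polymer films vitrify at a reduced temperature and carry a mobile layer [2,3], and simulations find that the activation barrier recovers its bulk value roughly exponentially with depth [4].

This gradient has been described by random first-order theory [5], by elastic activation theory [6], and by the cooperative-string theory of Salez et al. [7], later extended to other geometries [8]. All three involve approximations whose error is not controlled. The string theory predicts the local relaxation time
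$$
\frac{\tau_{\rm s}(z,T)}{\tau_0}\sim\left(\frac{\tau}{\tau_0}\right)^{f(z/\xi)},\tag{1}
$$
where $\tau$ is the bulk time and $\tau_0$ a molecular time. It postulates collective moves of $N^*$ particles, cuts them at the surface, and inserts their average length in the exponent. The last step matters. Rates add over strings, and a nearly straight string reaches the surface with weight $e^{-O(z)}$. At $z\sim\xi\sim\sqrt{N^*}$, this far exceeds the rate given by Eq. (1), which is exponentially small in $N^*$. To our knowledge, Eq. (1) has not been derived from any microscopic dynamics.

In this article, we prove Eq. (1), with an explicit $f$, for the two-spin facilitated model of Fredrickson and Andersen [9]. Butler and Harrowell simulated this model near a surface [10]. Its bulk relaxation time was predicted in [11] and established by Hartarsky, Martinelli and Toninelli [12]. After recalling that result, we state the interfacial law, prove it, and apply it to thin films.

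We keep two physical ingredients of [7]: i) a particle can rearrange only when its cage is open; and ii) the free volume decreases linearly on cooling. No collective move is assumed. Each site of a $d$-dimensional cubic lattice is occupied or vacant (a hole). A site with at least two vacant neighbours is refreshed at unit rate, and then becomes vacant with probability $p$. Other sites are blocked. Lengths are in lattice units and $\tau_0=1$. The dynamics obeys detailed balance with respect to the measure $\mu$ under which sites are independently vacant with probability $p$. We set
$$
q=-\ln(1-p),\qquad \xi=q^{-1/(d-1)} .
$$

A *box* is a lattice cuboid, and a *slab* is one of its slices of unit thickness. A slab of $y\,\xi^{d-1}$ sites contains a hole with probability $v=1-e^{-y}$. Two adjacent slabs without holes form a *double gap*. The probability $Z_k$ that $k$ consecutive slabs have no double gap satisfies $Z_0=Z_1=1$ and $Z_k=vZ_{k-1}+v(1-v)Z_{k-2}$. Induction gives
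$$
\beta^k\le Z_k\le\beta^{k-1},\qquad \beta=e^{-g(y)}=\frac{v+\sqrt{v(4-3v)}}{2}.\tag{2}
$$
The function $g$ is due to Holroyd [13]. It is positive, decreasing and convex, with $\int_0^\infty g=\pi^2/18$. It behaves as $\frac12\ln(1/y)$ at small $y$ and as $e^{-2y}$ at large $y$. We call $k$ slabs *traversable* if they have no double gap and the last one contains a hole. This has probability $Z_k^*=vZ_{k-1}$. Since $\beta\ge v\ge p$,
$$
p\beta^k\le Z_k^*\le Z_k\le\beta^k/p.\tag{3}
$$

Write $G(a)=g(a^{d-1})$. In the bulk, starting from equilibrium, the time $\tau$ at which a given site is first vacant satisfies [12]
$$
\frac{\ln\tau}{\xi}\to F_\infty=d\int_0^\infty G(s)\,ds\tag{4}
$$
in probability as $p\to0$. Ingredient ii) reads $p=\alpha(T-T_{\rm V})$, with $\alpha$ the expansion coefficient and $T_{\rm V}$ the Vogel temperature. For $d=2$, Eq. (4) is then the Vogel-Fulcher-Tammann law $\ln\tau\simeq\pi^2/[9\alpha(T-T_{\rm V})]$. For $d=3$, it gives $\ln\tau\propto(T-T_{\rm V})^{-1/2}$.

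We now consider a film made of layers $1,\dots,h$. Layer $0$ is vacuum, that is, permanently vacant. Layer $h+1$ is either a permanently occupied substrate or vacuum again. The film is laterally periodic, with period at least $\xi^{d+1}$, and all estimates are uniform in the period and in $h$. Let $x$ be a site at distance $z$ from the nearest vacuum layer, which we may take to be layer $0$. Let $\tau_{\rm s}$ be the first time at which $x$ is vacant, starting from $\mu$. Our main result is the following.

*For every $d\ge2$, if $p\to0$ and $z/\xi\to u\in(0,\infty)$, then $\xi^{-1}\ln\tau_{\rm s}\to F(u)$ in probability, where*
$$
F(u)=\min_{a>0}\left[d\int_0^aG(s)\,ds+(u-a)\,G(a)\right].\tag{5}
$$
*Thus Eq. (1) holds to leading exponential order, with $f=F/F_\infty$.*

The bracket diverges as $a\to0$ and increases with $a$ for $a\ge u$, so the minimum lies in $(0,u)$. Being a minimum of increasing affine functions of $u$, $F$ is increasing and concave. The formula describes a droplet of width $a\xi$ that joins the surface to $x$. Its first term is the cost of a mobile cubic core, and its second is the cost of the slabs along which the core slides.

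We first show that relaxation cannot be faster than Eq. (5). The *closure* of the holes in a box is obtained by repeatedly vacating sites that have two vacant neighbours in the box. The box is *spanned* if it equals this closure. A spanned box has no double gap in any direction.

We use the standard construction of the closure [13–15]: start from single holes, and repeatedly merge two boxes at graph distance at most two into the smallest box containing both. The closure is therefore a disjoint union of spanned boxes. Moreover, a spanned box with more than one site is the merger of two strictly smaller boxes, spanned by disjoint sets of holes. We need the following estimate.

*(A) Fix $0<u<\bar u$. A box whose longest side lies between $u\xi$ and $\bar u\xi$ is spanned with probability at most $e^{-\xi F(u)+o(\xi)}$.*

Estimates of this kind are known in two dimensions [13,16], and in all dimensions for large $u$ [15]. We adapt Holroyd's method to cover all $u$ and $d$.

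Fix $0<\delta<1$ and set $\tilde g(y)=g(y+\delta)\le M=g(\delta)$. Define $\tilde G$ and $\tilde F$ from $\tilde g$ as above, allowing $a=0$. Measure the sides $b=(b_1,\dots,b_d)$ of a box in units of $\xi$. Assign to a coordinatewise increasing path $\gamma$ the cost $\int\sum_i\tilde g(\prod_{j\ne i}\gamma_j)\,d\gamma_i$. The path $\gamma_j(s)=\min(b_j,s)$ costs
$$
V(b)=\int_0^{b_{\max}}\nu(s)\,\tilde g(Y(s))\,ds,\qquad Y(s)=\frac1s\prod_j\min(b_j,s),
$$
where $\nu(s)$ is the number of sides exceeding $s$. The function $V$ has three properties.

First, let $Y_k(s)=\prod_{j\ne k}\min(b_j,s)$. We have $Y_k(b_k)=Y(b_k)$. For $s>b_k$, we have $Y_k\ge Y$ and $Y_k'=\nu Y/b_k$. Convexity gives $\tilde g'(Y)\le\tilde g'(Y_k)$ there, so
$$
\frac{\partial V}{\partial b_k}=\tilde g(Y(b_k))+\int_{b_k}^{b_{\max}}\nu\,\tilde g'(Y)\frac{Y}{b_k}\,ds\le\tilde g\Big(\prod_{j\neq k}b_j\Big).\tag{6}
$$
Hence the increase of $V$ along an increasing path is at most the cost of that path.

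Second, suppose that boxes with sides $c'$ and $c''$ merge into one with sides $c$. Then $c',c''\le c\le c'+c''+1/\xi$ in each coordinate. Let $\gamma''$ be the path defining $V(c'')$. The path $\min(c'+\gamma'',c)$ starts at $c'$ and ends within $1/\xi$ of $c$ in each coordinate. It lies above $\gamma''$ and has increments no larger, so it costs at most $V(c'')$. Therefore
$$
V(c)\le V(c')+V(c'')+dM/\xi.\tag{7}
$$

Third, put $\rho=Y^{1/(d-1)}$ and $m=\rho(b_{\max})$. For $s<b_{\max}$, we have $\rho\le\min(s,m)$ and $(d-1)\rho'=(\nu-1)\rho/s\le\nu-1$. Writing $\nu=1+(\nu-1)$ in the definition of $V$ gives
$$
V(b)\ge\int_0^m\tilde G+(b_{\max}-m)\tilde G(m)+(d-1)\int_0^m\tilde G\ \ge\ \tilde F(b_{\max}).\tag{8}
$$

Next, take boxes $R_1\subset R$ with sides $c\le b\le\bar u$. Set $\Delta=\sum_i(b_i-c_i)$ and $\sigma_i=\prod_{j\neq i}c_j$. Let $E$ be the event that, in every direction, the slabs of $R$ that miss $R_1$ have no double gap. This event depends only on sites outside $R_1$.

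Call a site of $R$ an edge site if at least two of its coordinates lie outside the range of $R_1$. There are at most $\xi^d\Delta^2\bar u^{d-2}$ of them. Condition on their state, and let $N$ be the number of holes among them. In direction $i$, discard the slabs containing such a hole. This leaves at most $N+2$ runs of slabs, of total length at least $\xi(b_i-c_i)-N$. The non-edge parts of all these slabs are disjoint, and each is free of holes with probability $e^{-\sigma_i}$.

By Eq. (2), the conditional probability of $E$ is at most $e^{-\xi U+2dM(N+1)}$, where $U=\sum_i\tilde g(\sigma_i)(b_i-c_i)$. Averaging $e^{2dMN}$ gives at most $\exp(\xi\Delta^2\bar u^{d-2}e^{2dM})$. Now $U\ge\Delta\,\tilde g(\bar u^{d-1})$, and $U\ge V(b)-V(c)$ by Eq. (6). Hence there is $\Delta_0>0$, independent of $p$, such that
$$
\mu(E)\le e^{2dM}e^{-(1-\delta)\xi[V(b)-V(c)]}\qquad\text{whenever }\Delta\le\Delta_0.\tag{9}
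$$

We deduce by induction on $k$ that, if $b\le\bar u$ and $\sum_ib_i\le k\Delta_0$,
$$
\mu(R\text{ is spanned})\le\xi^{C_k}e^{-(1-\delta)\xi V(b)},\tag{10}
$$
with $C_k$ independent of $p$. The case $k=0$ is empty. If $R$ is spanned, choose a minimal spanned $R_1\subset R$ with $\Delta\le\Delta_0$. The event $E$ then holds. If $R_1$ is a single site, Eq. (9) suffices, since $V(c)\le dM/\xi$.

Otherwise, $R_1$ is the merger of two smaller, disjointly spanned boxes. By minimality, the sides of each sum to less than $(k-1)\Delta_0$. By the van den Berg-Kesten inequality [17], the probability that both are disjointly spanned is at most the product of their spanning probabilities. Multiply by Eq. (9), use Eq. (7), and sum over the polynomially many choices of the three boxes. This proves Eq. (10).

Only a bounded number of induction steps is needed, so Eqs. (8) and (10) give the exponent $(1-\delta)\tilde F(u)$. As $\delta\to0$, the minimizers defining $\tilde F(u)$ stay in a compact subset of $(0,u]$, on which $\tilde G\to G$ uniformly. Thus $\tilde F(u)\to F(u)$, and (A) follows.

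To pass to the dynamics, we use the bottleneck argument of [12]. Let $\Lambda$ be the box of film sites within sup-distance $z-1$ of $x$. Initially, $x$ belongs to the closure in $\Lambda$ with probability $o(1)$. Indeed, a spanned box containing $x$ with sides below $\ln^2\xi$ requires a hole within that distance. Each larger box is spanned with probability $e^{-\Omega(\ln^2\xi)}$ by Eq. (2), and there are polynomially many boxes.

An allowed flip within sup-distance $z-2$ of $x$ leaves the closure unchanged, because the two facilitating holes belong to $\Lambda$. So $x$ can enter the closure only through a flip at a site at sup-distance $z-1$. Just after that flip, the two sites lie in the same box of the closure, since otherwise $x$ would already have been in it. This box has a side of length at least $z$. By stationarity and (A), the expected number of such events up to time $t$ is at most $t\,e^{-\xi F(u)+o(\xi)}$. Hence
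$$
\mathbb P(\tau_{\rm s}\le t)\le o(1)+t\,e^{-\xi F(u)+o(\xi)}.\tag{11}
$$

We now show that this barrier is attained. In the bulk, a large droplet arrives from far away [12]. The cheaper droplet relevant here is too narrow to travel far through the bulk. It must be assembled at the surface, without ever passing through a state exponentially rarer than its final one. We borrow the idea of nested deformable droplets from [12], and construct the required moves directly.

For a function $\psi$ of the configuration, the Dirichlet form is
$$
\mathcal D=p(1-p)\sum_y\big\langle c_y(\psi^y-\psi)^2\big\rangle .
$$
Here $\langle\cdot\rangle$ is the average under $\mu$, $c_y$ indicates that site $y$ has two vacant neighbours, and $\psi^y$ is $\psi$ evaluated after flipping $y$. An event $A$ determined by a box $Q$ is *mixing on $Q$ at cost $K\ge1$* if, for every $\psi$, there is a function $\chi$ of the sites outside $Q$ such that
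$$
\big\langle 1_A(\psi-\chi)^2\big\rangle\le K^2\mathcal D.\tag{12}
$$
A random configuration has *density at most $\Gamma$* if its law is bounded by $\Gamma\mu$. "Polynomial" means at most $\xi^C$, with $C$ depending only on $d$. All boxes below have sides at most $\xi^{d+1}$. Two rules follow from these definitions.

(a) Let $X$ and $X'$ have densities at most $\Gamma$. On the event that both lie in $A$ and agree outside $Q$, the difference $\psi(X)-\psi(X')$ has $L^2$ norm at most $2K\sqrt{\Gamma\mathcal D}$. This is seen by subtracting $\chi$ from both terms. On the event that they differ by an allowed flip, the norm is at most $\sqrt{\Gamma\mathcal D/[p(1-p)]}$.

(b) Conversely, let $X$ have law $\mu(\cdot|A)$. Let $X'$ agree with $X$ outside $Q$, and let its content in $Q$ be independent of $X$. If $\psi(X)-\psi(X')$ has norm at most $K\sqrt{\mathcal D/\mu(A)}$, then $A$ is mixing at cost $K$. This is Jensen's inequality, with $\chi$ the average of $\psi(X')$ over the content of $Q$.

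An event is *increasing* if adding holes preserves it. Let $S$ be an increasing event on a box $R$, and let $Q'$ be the union of $R$ and its unit translate along some axis. Write $S^-$ for the event that $S$ holds on $R$ and the remaining slab of $Q'$ contains a hole. Define $S^+$ likewise for the translate. These two events have equal probability, at least $p\mu(S)$. We call $S$ *mobile at cost $K$* if, at every position in the film, $S$ is mixing on $R$ and $S^-\cup S^+$ is mixing on $Q'$ for each axis, all at cost $K$. Mobility provides a third rule.

(c) Let $S$ be mobile, and let $A$ and $B$ be mixing on a box $Q\supset Q'$, all at cost $K$. Suppose that an event $H$ on $Q\setminus Q'$ satisfies
$$
S^-\cap H\subset A,\qquad S^+\cap H\subset B,\qquad \mu(S^+\cap H)\ge\kappa\,\mu(B).
$$
Then $A\cup B$ is mixing on $Q$ at cost $6K/\sqrt\kappa$.

To see this, sample $X$ and $X'$ from $\mu$ conditioned on $S^-\cap H$ and $S^+\cap H$ respectively, equal outside $Q'$. Let $\chi_A$ and $\chi_B$ be the functions in Eq. (12), and pass from $\chi_A$ to $\chi_B$ through $\psi(X)$ and $\psi(X')$. Eq. (12) and rule (a) bound the norm of $\chi_A-\chi_B$ by $4K\sqrt{\mathcal D/[\kappa\mu(B)]}$. The triangle inequality then gives Eq. (12) for $A\cup B$, with $\chi=\chi_A$.

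With these rules, we can enlarge a droplet.

*(B) Let $S$ be increasing and mixing on $R$. Add one or two slabs to a face of $R$. The event $A$ that $S$ holds and the outermost new slab contains a hole is mixing on the enlarged box, at polynomially larger cost. If $R$ touches the vacuum and one slab is added to a lateral face, no hole is required.*

The elementary operation flips a site adjacent to $R$ that has a vacant neighbour outside $R$. We vacate its neighbour in $R$, perform the flip, and restore that neighbour. The first and last steps stay in $S$, so rule (a) applies to all three.

For one added slab, take $X$ and $X'$ with law $\mu(\cdot|A)$, independent in the enlarged box and equal outside. Order the sites of the slab along a Hamiltonian path. Starting from a hole of $X$, carry a vacancy to the beginning of the path, each time vacating the next site and restoring the previous one. Sweep this vacancy along the path, writing $X'$ behind it. Then carry it back to a hole of $X'$. Finally, replace the content of $R$ by that of $X'$, in one step within $S$.

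The number of steps is polynomial. Each intermediate configuration differs at no more than three sites from one that follows $X'$ on an initial part of the path and $X$ elsewhere. A slab contains a hole with probability at least $p$, and there are polynomially many choices of the initial part and of the three sites. The densities are therefore at most a polynomial times $1/\mu(A)$. Rules (a) and (b) prove the claim.

For two slabs, one elementary operation vacates a site of the inner slab facing a hole of the outer one. The result lies in the event obtained by two single-slab extensions, whose function $\chi$ therefore also serves for $A$. In the lateral case, one elementary operation vacates a site of the new slab next to the vacuum, and we conclude in the same way. This proves (B).

Applying (B) to each of the $O(\xi)$ slabs of a droplet would cost too much. The next statement pays a polynomial factor only once for many slabs.

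*(C) Let $S$ be mobile on $R$. Add $r$ slabs to a face of $R$, where $r$ is at most the shortest side of $R$. The event $S^*$ that $S$ holds and the new slabs are traversable is mobile on the enlarged box $R^*$, at polynomially larger cost.*

Number the slabs of $R^*$ from $1$ to $n+r$, with $R$ made of the first $n$. Let $X$ have law $\mu(\cdot|S^*)$. Let $X'$ agree with $X$ outside $R^*$ and be independent of it inside. Condition $X'$ so that $S$ holds on the last $n$ slabs and the first $r$ are traversable in reverse order.

Call slabs $s+1,\dots,s+n$ window $s$. Set $X_0=X$ and $X_r=X'$. For $0<s<r$, let $X_s$ follow $X'$ before window $s$, follow $X$ after it, and contain an independent sample conditioned on $S$ within it. By Eq. (3), its density is at most
$$
\frac{1}{\mu(S)}\,\frac{Z_s}{Z_r^*}\,\frac{Z_{r-s}}{Z_r^*}\le\frac{p^{-3}}{\mu(S^*)}.
$$

The configurations $X_s$ and $X_{s+1}$ differ only in the box $Q'$ made of slabs $s+1,\dots,s+n+1$. By traversability, $X$ has a hole in slab $s+n+1$ or $s+n+2$, and $X'$ has one in slab $s+1$ or $s$. Let $Q$ be the smallest box containing $Q'$ and the two slabs so found. There are at most four possibilities for $Q$, which we treat separately.

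Let $A$ be the event that $S$ holds on window $s$ and each end slab of $Q$ outside that window contains a hole. Define $B$ likewise for window $s+1$. Then $X_s\in A$ and $X_{s+1}\in B$, and both events are mixing on $Q$ by (B). Rule (c) applies with $\kappa=p^3$, taking for $H$ the event that every slab of $Q\setminus Q'$ contains a hole. Rule (a) now bounds $\psi(X_s)-\psi(X_{s+1})$. Summing over $s$ and using (b) shows that $S^*$ is mixing.

It remains to treat unit translations. By (B), the events $A=(S^*)^-$ and $B=(S^*)^+$ are mixing. We link them by rule (c), with $Q'$ the union of $R$ and its translate. There are two cases.

Along the axis of the extension, let $H$ require that slabs $n+2,\dots,n+r$ be traversable and that slab $n+r+1$ contain a hole. The first condition is void if $r=1$. Eqs. (2) and (3) give $\kappa=p^3$.

Along another axis, on which $R$ has side $w\ge r$, let $H$ require that the added slabs be traversable both in $R^*$ and in its translate. If $r=1$, then $\mu(H)\ge p^2$. If $r\ge2$, note that a slab of $R^*$ containing a hole has one in the common part with probability at least $1-1/w$. Thus $\mu(H)\ge(1-1/w)^rZ_r^*\ge Z_r^*/4$. For small $p$, we may again take $\kappa=p^3$. This proves (C).

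The surface enters through one further statement.

*(D) Let $S$ be mobile on a box $R$ touching the vacuum. Extend $R$ by $\lceil\xi^d\rceil$ slabs along the first lateral axis. With no condition on the new slabs, $S$ is mixing on this long box, at polynomially larger cost.*

Repeat the sliding argument of (C) without conditioning the slabs outside the window. Each $X_s$ has density at most $1/\mu(S)$. At each step take $Q=Q'$, and let $A$ and $B$ be the events that $S$ holds on windows $s$ and $s+1$. They are mixing on $Q$ by the last part of (B), and rule (c) applies with $\kappa=p$. Rules (a) and (b) give (D).

We can now build the droplet. Let $a$ be a minimizer in Eq. (5), and set $\ell=\lfloor\sqrt\xi\rfloor$. Start from a hole in layer $1$, directly above $x$. This event is mobile at cost $1$, since $S$ and $S^-\cup S^+$ each fix the whole content of their box. Apply (C) in three stages, always extending in the positive direction of an axis:

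1. Add single slabs until the box is a cube of side $\ell$.
2. Add $\ell$ slabs at a time, cycling through the axes, until the cube has side $w=\ell\lfloor a\xi/\ell\rfloor$.
3. Add at most $\ell$ slabs at a time along the depth axis, until the box reaches $x$.

There are $O(\sqrt\xi)$ extensions. The final event $S_{\rm f}$, and every event obtained by stopping partway through an extension, is thus mobile at cost $e^{O(\sqrt\xi\ln\xi)}=e^{o(\xi)}$. By Eq. (3) and the monotonicity of $G$,
$$
\begin{aligned}
-\ln\mu(S_{\rm f})&\le d\ell\sum_{k=1}^{w/\ell-1}G(k\ell/\xi)+(z-w)\,G(w/\xi)+o(\xi)\\
&\le\xi F(u)+o(\xi).
\end{aligned}\tag{13}
$$

To assemble this droplet from equilibrium, take independent configurations $X^0$ and $X$, with laws $\mu$ and $\mu(\cdot|S_{\rm f})$. List the boxes of the construction one slab at a time, with box $0$ the initial site. Let $W_k$ equal $X$ on box $k$ and $X^0$ elsewhere. Every $W_k$ has density at most $1/\mu(S_{\rm f})$.

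Call $k$ good if the slab added last contains a hole in $X$, and call $0$ good too. Then the last index is good, and successive good indices differ by one or two. At a good index, $X$ satisfies the mobile event of box $k$.

Consider successive good indices $k<k'$, and form the long box of (D) from box $k$. If growth is along the first lateral axis, $W_k$ and $W_{k'}$ agree outside the long box, and rule (a) applies. Otherwise, add $k'-k$ slabs to the long box in the direction of growth, and use (B). The outermost slab contains a hole in $W_{k'}$. It has at least $\xi^d$ sites, so it also contains a hole in $W_k$, except with probability $e^{-q\xi^d}=e^{-\xi}$. Rule (a) applies again. Physically, the droplet slides along the surface to fetch each hole that it needs.

Two steps complete the chain. To go from $X^0$ to $W_0$, carry a vacancy along layer $1$ to the initial site, with the vacuum as second vacant neighbour. A hole lies within distance $\lceil\xi^d\rceil$ along the first axis, except with probability at most $e^{-\xi}$, and this step has polynomial length and densities. At the other end, vacate $x$. This stays within $S_{\rm f}$ and multiplies the density by at most $1/p$.

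Sum over the $O(\xi)$ possible pairs $(k,k')$ and over these two steps. For any $\psi$ with values in $[0,1]$ that equals $1$ when $x$ is vacant, we obtain
$$
1-\langle\psi\rangle\le o(1)+e^{o(\xi)}\sqrt{\mathcal D/\mu(S_{\rm f})}.\tag{14}
$$

Finally, let $\psi$ be the expectation of $e^{-\tau_{\rm s}/t}$ given the initial configuration. With $\mathcal L$ the generator, $\mathcal L\psi=\psi/t$ wherever $x$ is occupied. Therefore
$$
\mathcal D=\langle(1-\psi)\mathcal L\psi\rangle=\langle\psi(1-\psi)\rangle/t\le1/t .
$$
Take $t=e^{\xi[F(u)+\eta]}$, with any $\eta>0$. Eqs. (13) and (14) give $\langle\psi\rangle\to1$, so $\tau_{\rm s}/t\to0$ in probability. Together with Eq. (11), this proves the main result.

The shape of the profile follows from the stationarity condition $u-a=(d-1)G(a)/|G'(a)|$ and the limiting forms of $g$:
$$
F(u)\simeq\frac{d-1}{2}\,u\ln\frac1u\quad(u\to0),\qquad
F_\infty-F(u)\simeq\frac{e^{d-1}\,e^{-2u^{d-1}}}{2(d-1)\,u^{d-2}}\quad(u\to\infty).\tag{15}
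$$
In particular, $f$ rises from $0$ to $1$, and the profile joins the bulk value of Eq. (4). Close to the surface, the optimal aspect ratio is $a/u\simeq1/[(d-1)\ln(1/u)]$. Elongated, string-like regions thus emerge there without being assumed.

Far from the surface, the recovery is Gaussian for $d=3$. For $d=2$, it is exponential, $1-f\simeq(9e/2\pi^2)\,e^{-2z/\xi}$, which is the functional form found in simulations of molecular models [4]. In every dimension, the range $\xi$ is proportional to $\ln\tau$, whereas the string theory gives $\sqrt{\ln\tau}$. A proportionality between the interfacial range and the activation barrier was reported in [18].

We turn to the observables of film experiments, at leading order in a large observation time $\tau_{\rm g}$. The bulk glass transition $T_{\rm g}^{\rm bulk}$ occurs at $\xi=\xi_{\rm g}=\ln\tau_{\rm g}/F_\infty$. Below it, define
$$
\theta=\frac{\xi_{\rm g}}{\xi}=\left(\frac{T-T_{\rm V}}{T_{\rm g}^{\rm bulk}-T_{\rm V}}\right)^{1/(d-1)}.
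$$
By the main result, a site relaxes within $\tau_{\rm g}$ with probability tending to one if $f(z/\xi)<\theta$, and to zero if $f(z/\xi)>\theta$. The mobile layer therefore has a sharp edge on the scale $\xi$, at depth
$$
h_{\rm m}(T)=\xi_{\rm g}\,\frac{f^{-1}(\theta)}{\theta}.\tag{16}
$$

By Eq. (5), $f(u)/u$ is strictly decreasing, so $h_{\rm m}$ increases with temperature. It diverges at $T_{\rm g}^{\rm bulk}$ as $\xi_{\rm g}\,[\tfrac12|\ln(1-\theta)|]^{1/(d-1)}$. Towards $T_{\rm V}$, it behaves as
$$
h_{\rm m}\simeq\frac{2\ln\tau_{\rm g}}{\ln\big[(T_{\rm g}^{\rm bulk}-T_{\rm V})/(T-T_{\rm V})\big]}
$$
in every dimension. The layer thus survives cooling much better than in [7], where it vanishes as $\sqrt{T-T_{\rm V}}$.

As in [7], we place the apparent transition $\mathcal T_{\rm g}(h)$ where half of the film is mobile. For a supported film, it is the unique solution of
$$
h=2\,h_{\rm m}(\mathcal T_{\rm g}).\tag{17}
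$$
A freestanding film behaves as a supported film of half its thickness. For $d=2$ and $h\gg\xi_{\rm g}$, Eqs. (15)–(17) give
$$
\frac{T_{\rm g}^{\rm bulk}-\mathcal T_{\rm g}(h)}{T_{\rm g}^{\rm bulk}-T_{\rm V}}\simeq\frac{9e}{2\pi^2}\,e^{-h/\xi_{\rm g}},\qquad \xi_{\rm g}=\frac{9}{\pi^2}\ln\tau_{\rm g}.\tag{18}
$$
In lattice units, the range of the confinement effect is fixed by the observation time alone.

In summary, we have derived the interfacial law of Eq. (1) from a local caging rule with detailed balance, and computed its exponent in every dimension $d\ge2$. In this model, the surface gradient does measure the bulk cooperative length, and the mobile-layer thickness is an explicit function of that length. The results concern a lattice liquid at leading exponential order. Corrections in such models decay slowly [12,16], so we have not fitted experimental data. The Vogel-Fulcher-Tammann exponent equals one only for $d=2$, and the model does not reproduce the low-temperature saturation of the interfacial range seen in some simulations [4]. Curved surfaces, attractive substrates and particle-conserving dynamics are natural next cases.
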